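# A short proof of the comparison principle and the ODE for the EMCEL scale factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EMCEL scheme approximates a one-dimensional diffusion by a random walk with a state-dependent step size $\hat a$. Ankirchner, Kruse, Löhr and Urusov proved, for every speed measure, that the maps $y\mapsto y\pm\hat a(y)$ are nondecreasing and that $\hat a$ is the unique solution of an ODE whose right-hand side may be discontinuous. We give short, self-contained proofs of both theorems in full generality. The first follows from the triangle inequality. The second follows from one identity that is linear in the speed measure, and so needs to be checked only for a point mass. The same identity shows that Euler's method for the ODE converges with order one for every speed measure.

## 1. Setting and statements

Let $I\subseteq\mathbb R$ be an interval with interior $I^\circ=(l,r)$, where $-\infty\le l<r\le\infty$. Let $m$ be a Borel measure on $I^\circ$ with

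$$0<m([s,t])<\infty\qquad\text{for all }s<t\text{ in }I^\circ. \tag{1}$$

The speed measure of every regular diffusion satisfies (1), and we assume nothing else. For $y\in I$ and $a\ge0$, define the *tent* $T_{y,a}$ and its integral by

$$T_{y,a}(x)=(a-|x-y|)^+,\qquad G(y,a)=\int_{I^\circ}T_{y,a}\,dm\in[0,\infty].$$

If $y\pm a\in I^\circ$, then $G(y,a)/2$ is the mean exit time from $(y-a,y+a)$ of the diffusion in natural scale started at $y$. We do not use this interpretation.

Fix $h>0$. The **EMCEL scale factor**, introduced in [2], is

$$\hat a(y)=\sup A(y),\qquad A(y)=\{a\ge0:\ y\pm a\in I,\ G(y,a)\le2h\},\qquad y\in I.$$

At an endpoint belonging to $I$ this gives $\hat a=0$, as in [2, 3].

As in [3], put $l_h=-\infty$ if $l=-\infty$, and $r_h=\infty$ if $r=\infty$. For finite endpoints put

$$l_h=l+\inf\{b:\ G(l+b,b)\ge2h\},\qquad r_h=r-\inf\{b:\ G(r-b,b)\ge2h\}.$$

Here $b$ ranges over the real numbers with $0<b\le(r-l)/2$, and $\inf\emptyset=(r-l)/2$. Define the open sets

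$$J=(l_h,r_h),\qquad \Omega=\{(y,a):\ y\in J,\ a>0,\ y\pm a\in I^\circ\}.$$

On $\Omega$ let

$$L(y,a)=m((y-a,y]),\qquad R(y,a)=m((y,y+a]),\qquad F=\frac{L-R}{L+R}.$$

By (1), $L$ and $R$ are positive and finite, so $|F|<1$. Set $F=0$ outside $\Omega$. These values play no role.

The following are the two theorems of [3], namely Theorems 2.9 and 2.14 there. We use the numbering of the arXiv version throughout.

**Theorem 1 (comparison principle).** *The maps $y\mapsto y+\hat a(y)$ and $y\mapsto y-\hat a(y)$ are nondecreasing on $I$. Equivalently, $\hat a$ is $1$-Lipschitz on $I$.*

**Theorem 2 (ODE).**

*(i) At every $y\in J$, the function $\hat a$ has the one-sided derivatives*

$$\partial_+\hat a(y)=F(y,\hat a(y)),\qquad
\partial_-\hat a(y)=\frac{m([y-\hat a(y),y))-m([y,y+\hat a(y)))}{m([y-\hat a(y),y+\hat a(y)))}. \tag{2}$$

*The function $\partial_+\hat a$ is càdlàg, $\partial_-\hat a$ is càglàd, and $\partial_+\hat a(y-)=\partial_-\hat a(y)$ for all $y\in J$. In particular, $\hat a$ is differentiable on $J$ outside an at most countable set.*

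*(ii) Let $a:J\to(0,\infty)$ be absolutely continuous on compact subintervals, with $a'(y)=F(y,a(y))$ for Lebesgue-almost every $y$. If $a(y_0)=\hat a(y_0)$ for some $y_0\in J$, then $a=\hat a$ on $J$.*

## 2. Previous work and what is new

Ankirchner, Kruse and Urusov [1] obtained the comparison principle and the ODE for $m(dx)=2\eta(x)^{-2}dx$ with $|\eta|$ and $1/|\eta|$ locally bounded. They used the implicit function theorem. As explained in [3], that method does not cover general $m$, for which $\hat a$ can have kinks.

The general theorems are due to Ankirchner, Kruse, Löhr and Urusov [3], and I know of no other proof in this generality. Their argument is organized as follows.

- Theorem 1 is proved in four cases according to which boundary points are accessible, with subcases according to whether a step reaches the boundary.
- Theorem 2 rests on a first-order expansion of $G(y,a(y))$ for $1$-Lipschitz functions $a$ [3, Lemma 2.15]. Its proof orders the six breakpoints of two nearby tents and splits the integral accordingly. Three remainder integrals must then be estimated, for increments on either side. A further estimate gives local Lipschitz continuity.
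- Part (i) also uses a strict version of Theorem 1 [3, Remark 2.10], obtained by re-examining the case analysis.
- Part (ii) requires showing that a competing solution is $1$-Lipschitz and that its breakpoints meet atoms of $m$ only on a null set.

**The main contribution of this note is the proof in Section 3, which needs none of these steps.** Instead of expanding the integral $G$, we differentiate its integrand at a fixed point $x$ and apply Fubini's theorem. This gives an exact identity along every absolutely continuous graph in $\Omega$, with no remainder terms and no separate treatment of atoms.

We also reverse the order of the argument for (i). We first obtain the ODE almost everywhere. Strict monotonicity and all the pointwise statements then follow from it.

Section 4, which is not needed for Theorems 1 and 2, uses the identity to prove a new error bound for Euler's method.

Several ingredients are borrowed. The tent formula for $G$ appears in [2]. The comparison of nested tents appears in [3], as does the idea of proving uniqueness by conservation of $G$ and continuation. Shrinking a radius to prove a Lipschitz bound is a standard device, familiar for the radius of a ball of prescribed mass. The rule for differentiating a positive part is classical [4, §7.4], and we include its short proof. No result of [1–3] is assumed.

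## 3. The proofs

### 3.1. Two elementary facts

**Nesting.** Let $y,z\in I$, $b\ge0$ and $b+|y-z|\le a$. The triangle inequality gives

$$[z-b,z+b]\subseteq[y-a,y+a],\qquad T_{z,b}\le T_{y,a},\qquad G(z,b)\le G(y,a). \tag{3}$$

The last inequality is strict if $b<a$, $y\in I^\circ$ and $G(z,b)<\infty$. Indeed, $T_{z,b}\le b<T_{y,a}$ on a neighbourhood of $y$, which has positive mass.

**The defining equation.** Let $y\in I^\circ$ and $d=\min\{y-l,r-y\}$. On $[0,d)$ the function $G(y,\cdot)$ is finite, continuous and strictly increasing, with $G(y,0)=0$. By monotone convergence, its limit at $d$ is $G(y,d)$ if $d<\infty$, and is $\infty$ if $d=\infty$. In particular, $\hat a(y)<\infty$.

If $y\in J$, this limit exceeds $2h$. To check this for $d<\infty$, assume by symmetry that $d=y-l$. Since $l_h-l<d\le(r-l)/2$, there is $b\in(0,d)$ with $G(l+b,b)\ge2h$. Nesting with $z=l+b$ gives $G(y,d)>2h$.

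The intermediate value theorem therefore shows that

$$\text{for }y\in J,\quad \hat a(y)\text{ is the unique }a\text{ with }(y,a)\in\Omega\text{ and }G(y,a)=2h. \tag{4}$$

### 3.2. Proof of Theorem 1

Let $y,z\in I$ and $a\in A(y)$, and put $b=a-|y-z|$. Either $b<0$, or $b\in A(z)$ by (3). In both cases $\hat a(z)\ge b$. Taking the supremum over $a$ gives

$$\hat a(z)\ge\hat a(y)-|y-z|.$$

Now exchange $y$ and $z$. $\square$

### 3.3. The identity

**Lemma.** *Let $a:[s,t]\to(0,\infty)$ be absolutely continuous with graph in $\Omega$. Then*

$$G(t,a(t))-G(s,a(s))=\int_s^t(L+R)\,\bigl(a'(y)-F\bigr)\,dy, \tag{5}$$

*where $L$, $R$ and $F$ are evaluated at $(y,a(y))$.*

*Proof.* Fix $x$ and put $g(y)=a(y)-|x-y|$, so that $g^+(y)=T_{y,a(y)}(x)$. Both $g$ and $g^+$ are absolutely continuous.

Consider a point $y\in(s,t)\setminus\{x\}$ at which both are differentiable. If $g(y)=0$, then $g^+$ and $g^+-g$ both have a minimum at $y$, so $(g^+)'(y)=g'(y)=0$. Hence $(g^+)'(y)=g'(y)$ whenever $g(y)\ge0$, and $(g^+)'(y)=0$ whenever $g(y)\le0$. Thus, for almost every $y$,

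$$\frac{d}{dy}T_{y,a(y)}(x)=(a'(y)-1)\,\mathbf 1_{(y-a(y),\,y]}(x)+(a'(y)+1)\,\mathbf 1_{(y,\,y+a(y)]}(x).$$

Integrate over $y\in[s,t]$ and then with respect to $m(dx)$. The left side becomes the left side of (5).

The right side is jointly measurable and bounded in absolute value by $(|a'(y)|+1)\mathbf 1_K(x)$, where $K\subset I^\circ$ is a compact interval containing all the points $y\pm a(y)$. So Fubini's theorem applies and gives

$$\int_s^t\bigl[(a'-1)L+(a'+1)R\bigr]\,dy,$$

which is the right side of (5). $\square$

In classical terms, the ODE is exact after multiplication by $L+R$, and $G$ is its first integral.

### 3.4. Proof of Theorem 2

**(i)** Put $f(y)=F(y,\hat a(y))$. By Theorem 1 and (4), the Lemma applies to $\hat a$ on every $[s,t]\subset J$, and the left side of (5) vanishes. Since $L+R>0$, it follows that $\hat a'=f$ almost everywhere. That is,

$$\hat a(t)-\hat a(s)=\int_s^tf(y)\,dy\qquad(s,t\in J). \tag{6}$$

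As $|f|<1$, the continuous functions $u(y)=y-\hat a(y)$ and $v(y)=y+\hat a(y)$ are strictly increasing on $J$.

Let $M$ be a right-continuous distribution function of $m$, so that

$$m((s,t])=M(t)-M(s),\qquad m([s,t))=M(t-)-M(s-).$$

Then

$$f(y)=\frac{2M(y)-M(u(y))-M(v(y))}{M(v(y))-M(u(y))}.$$

Since $u$ and $v$ are continuous and strictly increasing, $M\circ u$ and $M\circ v$ are càdlàg, with left limits $M(u(y)-)$ and $M(v(y)-)$. The denominator and its left limits are positive by (1). Hence $f$ is càdlàg, and $f(y-)$ is the quotient displayed in (2).

Now (6) gives $\partial_+\hat a(y)=f(y)$ and $\partial_-\hat a(y)=f(y-)$ at every $y\in J$. The remaining assertions hold because a càdlàg function has at most countably many jumps, and its left-limit function is càglàd.

**(ii)** The set $Z=\{y\in J:a(y)=\hat a(y)\}$ is nonempty and closed in $J$. Let $z\in Z$. Since $\Omega$ is open, the graph of $a$ lies in $\Omega$ over an open interval around $z$. On that interval the Lemma gives

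$$G(y,a(y))=G(z,\hat a(z))=2h,$$

so $a(y)=\hat a(y)$ by (4). Thus $Z$ is also open. As $J$ is connected, $Z=J$. $\square$

## 4. A consequence: Euler's method has order one

To implement the scheme, [3] proposes solving the ODE numerically. Lemma 2.17 there shows that, if $m$ has no atoms, suitably extended Euler polygons converge uniformly on bounded subintervals of $J$. The proof uses compactness and gives no rate. On compact subintervals of $J$, identity (5) gives a linear rate and allows atoms.

Fix $[y_0,\beta]\subset J$. Choose $\rho>0$ so small that the compact tube

$$S=\{(y,b):\ y_0\le y\le\beta,\ |b-\hat a(y)|\le\rho\}$$

lies in $\Omega$. Let $K\subset I^\circ$ be a compact interval containing $y\pm b$ for all $(y,b)\in S$. Put

$$c=\inf_{(y,b)\in S}m((y-b,y+b)),\qquad C=\frac{4\,m(K)}c.$$

Here $c>0$, being the infimum of a positive lower semicontinuous function on a compact set.

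**Theorem 3.** *Let $y_0<y_1<\dots<y_n=\beta$ be a partition of mesh $\delta<\rho/C$. Define the Euler polygon $a$ by $a(y_0)=\hat a(y_0)$ and*

$$a(y)=a(y_j)+(y-y_j)\,F(y_j,a(y_j)),\qquad y_j\le y\le y_{j+1}.$$

*Then $|a-\hat a|\le C\delta$ on $[y_0,\beta]$.*

*Proof.* Let $t\in(y_0,\beta]$ be such that the graph of $a$ over $[y_0,t]$ lies in $S$. Since $|F|<1$, the functions $u(y)=y-a(y)$ and $v(y)=y+a(y)$ are increasing on $[y_0,t]$, with values in $K$.

Consider the $j$-th step, truncated at $t$. Write $p=F(y_j,a(y_j))$ for its slope and $\Delta_j$ for increments over it. On this step the integrand in (5) equals

$$(1-p)\,M(u(y))+(1+p)\,M(v(y))-2M(y).$$

This expression vanishes at $y_j$ by the choice of $p$. By monotonicity, it lies between $-2\Delta_jM$ and $2\Delta_j(M\circ u)+2\Delta_j(M\circ v)$ throughout the step. Each of the three sums of increments telescopes and is at most $m(K)$. So (5) gives

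$$|G(t,a(t))-2h|\le4\,m(K)\,\delta.$$

For $0<b<b'$ we have $T_{t,b'}-T_{t,b}\ge(b'-b)\mathbf 1_{(t-b,t+b)}$. Since $G(t,\hat a(t))=2h$, it follows that

$$|G(t,a(t))-2h|\ge c\,|a(t)-\hat a(t)|.$$

Hence $|a(t)-\hat a(t)|\le C\delta<\rho$. In particular, there is no first $t$ at which $|a-\hat a|$ reaches $\rho$. The whole graph therefore lies in $S$, and the bound holds on $[y_0,\beta]$. $\square$
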